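# A short proof of Conlon's theorems on periodic reflection-invariant drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon proved that a random walk on $\mathbb Z^d$ with a periodic, reflection-invariant drift in the first coordinate direction homogenizes. He also compared its effective diffusivity $q(b)$ with the free value $1/2d$. We give short, self-contained proofs of both theorems. The hardest statement is $q(b)\le 1/2d$ for period four. It was known for $d=2$, through a long argument using numerical values of a Green's function. We prove it in every dimension by completing a square.

## 1. Results

Let $\Omega$ be a finite probability space without null points, with an ergodic measure-preserving action $(\tau_x)_{x\in\mathbb Z^d}$. Put $Rx=(-x_1,x_2,\dots,x_d)$. Let $b:\Omega\to\mathbb R$ satisfy $|b|<1/2d$ and

$$
\mathbb E\prod_{i=1}^n b(\tau_{x^{(i)}}\cdot)=(-1)^n\,\mathbb E\prod_{i=1}^n b(\tau_{Rx^{(i)}}\cdot)
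\qquad(n\ge1,\ x^{(i)}\in\mathbb Z^d). \tag{1}
$$

Throughout, $e$ ranges over the unit vectors $\pm e_1,\dots,\pm e_d$. For $f\in C_c^\infty(\mathbb R^d)$, let $u_\varepsilon$ be the bounded solution on $\varepsilon\mathbb Z^d\times\Omega$ of

$$
(1+\varepsilon^2)u_\varepsilon(x,\omega)-\sum_e\Big(\frac1{2d}+b(\tau_{x/\varepsilon}\omega)\,e\cdot e_1\Big)u_\varepsilon(x+\varepsilon e,\omega)=\varepsilon^2f(x). \tag{2}
$$

This is [C, (1.5)], with a misprinted sign corrected as in [C, (2.1)]. Numbering in [C] refers to the arXiv version.

**Theorem 1.** *There is $q(b)\in(0,\infty)$ such that, for every $f$, the Schwartz solution $u$ of*

$$
u-q(b)\,\partial_1^2u-\frac1{2d}\sum_{j\ge2}\partial_j^2u=f
$$

*satisfies, with $C=C(b,f)$ and $0<\varepsilon\le1$,*

$$
\sup_{x\in\mathbb R^d,\ \omega\in\Omega}\big|u_\varepsilon(\varepsilon\lfloor x/\varepsilon\rfloor,\omega)-u(x)\big|\le C\varepsilon .
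$$

Now take $\Omega=\prod_i\mathbb Z/L_i\mathbb Z$ with the translation action. Assume the mirror condition

$$
b(x_1,y)=-b(L_1-1-x_1,y), \tag{3}
$$

which implies (1).

**Theorem 2.** *Under (3) the following hold.*

* *(a) If $d=1$, then $q(b)\le1/2$.*
* *(b) If $L_1=2$, then $q(b)\le1/2d$ for every $d$.*
* *(c) If $L_1=4$, then $q(b)\le1/2d$ for every $d$.*
* *(d) If $d\ge2$, $L_1\ge6$ and $L_2\ge2$, then there are arbitrarily small $b$ with $q(b)>1/2d$.*

*In (a)–(c), equality holds only for $b=0$.*

In (d) some transverse period must exceed 1, since otherwise the problem is one-dimensional. This is implicit in [C].

### Previous work

Theorem 1, without the rate, is Theorem 1.1 of Conlon [C]. His proof uses Fourier analysis and resolvent expansions, with a separate argument for $q(b)>0$. The general method of correctors for periodic media is classical [BLP], as are harmonic coordinates for random walks [K]. For related limit theorems see [T] and [DR]; the latter also deduces zero drift from symmetry.

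Theorem 2, with (c) restricted to $d=2$ and (d) to even $L_1$, is Theorem 1.2 of [C]. I know of no other proof. Part (c) occupies Lemmas 3.4–3.8 there. It needs a chain of Schwarz inequalities with six tuned parameters, followed by a numerical check on a one-dimensional Green's function. For $d\ge3$, [C] treats period four only when $b$ is small or $b(1,\cdot)-b(0,\cdot)$ is constant.

### What is new

The main contribution is the proof of (b) and (c) in Section 3. It consists of one identity and one estimate. The only property of the transverse operator it uses is that it is symmetric and nonnegative, so it also extends (c) to all dimensions.

For Theorem 1, I claim no new method. Section 2 arranges the classical corrector argument in harmonic coordinates. One Taylor expansion then gives convergence with a rate, and $q(b)>0$ is immediate. Part (a) is the usual harmonic-mean computation. Part (d) is Conlon's perturbation idea, applied to a single mode.

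Sections 2–4 prove both theorems, using no result from [C]. Section 5 is not needed for them. It settles the remaining periods $L_1=1,3,5$, and gives a short proof of Conlon's representation formula for $q(b)$.

## 2. Proof of Theorem 1

**Symmetry.** By ergodicity the action is transitive. Fix $\omega_0$ and set $\beta(x)=2d\,b(\tau_x\omega_0)$, so $|\beta|<1$. This is a function on the torus $\mathbb T=\prod_i\mathbb Z/L_i\mathbb Z$, where $L_i$ is the order of $\tau_{e_i}$. Write $\langle\cdot\rangle$ for the average over $\mathbb T$.

The random vectors $(b(\tau_x\cdot))_{x\in\mathbb T}$ and $(-b(\tau_{Rx}\cdot))_{x\in\mathbb T}$ take finitely many values. By (1) they have the same moments, hence the same law. So $-\beta\circ R$ is a translate of $\beta$. That is,

$$
\beta\circ\sigma=-\beta,\qquad\text{where }\sigma x=Rx+z\text{ for some }z\in\mathbb Z^d .
$$

Under (3) we take $\omega_0=0$ and $z=-e_1$. In general $\sigma$ may have to be a glide reflection, as for $\beta=\frac12(-1)^{x_2}$, so we do not reduce (1) to (3).

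Call $g$ *even* if $g\circ\sigma=g$ and *odd* if $g\circ\sigma=-g$. Odd functions on $\mathbb T$ have mean zero.

**Harmonic coordinates.** Write $g^\pm(x)=g(x\pm e_1)$ and $\delta g=g^+-g^-$. With $r(x,e)=1+\beta(x)\,e\cdot e_1>0$ and $\Delta$ the lattice Laplacian, put

$$
Ag(x)=\sum_e r(x,e)\big(g(x+e)-g(x)\big)=(\Delta g+\beta\,\delta g)(x).
$$

Its adjoint on $\mathbb T$ is $A^*g=\Delta g-\delta(\beta g)$.

On $\mathbb T$, the operator $A$ generates an irreducible finite Markov chain. We use three standard consequences:

* The kernel of $A$ consists of the constants.
* There is a unique $\rho$ with $A^*\rho=0$ and $\langle\rho\rangle=1$, and it is positive.
* The equation $Ag=\phi$ is solvable exactly when $\langle\rho\phi\rangle=0$.

Since $r(\sigma x,Re)=r(x,e)$, both $A$ and $A^*$ commute with composition by $\sigma$. By uniqueness $\rho$ is even, so $\langle\rho\beta\rangle=0$. Hence there is a unique periodic $\chi$ with

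$$
A\chi=-2\beta,\qquad\langle\chi\rangle=0,
$$

and by uniqueness $\chi$ is odd. The map $H(x)=x+\chi(x)e_1$ satisfies $AH=0$. Define the periodic quantities

$$
\eta(x,e)=H(x+e)-H(x),\qquad m(x)=\tfrac12\sum_e r(x,e)\,\eta(x,e)\,\eta(x,e)^{\mathsf T}.
$$

The block $(m_{ij})_{i,j\ge2}$ is the identity. Since $\eta(\sigma x,Re)=R\eta(x,e)$, the entries $m_{1j}$ with $j\ge2$ are odd. Therefore

$$
M:=\langle\rho m\rangle=\operatorname{diag}(D,1,\dots,1),\qquad D=\langle\rho\,m_{11}\rangle. \tag{4}
$$

Here $D>0$, because $\rho$ and $r$ are positive and $H_1$ is not constant. Set $q(b)=D/2d$. The equation for $u$ becomes $u-\frac1{2d}M:\nabla^2u=f$, where the colon is the entrywise inner product. By Fourier transform it has a unique Schwartz solution.

**Convergence.** Put $N=1-(2d\varepsilon^2)^{-1}A$ and $v(x)=u_\varepsilon(\varepsilon x,\omega_0)$. Equation (2) says $Nv=f(\varepsilon\,\cdot)$. We have $\varepsilon^2N=(1+\varepsilon^2)-(1+A/2d)$, and $1+A/2d$ is stochastic. So the Neumann series shows that $N$ is invertible on $\ell^\infty(\mathbb Z^d)$, with $\|N^{-1}\|\le1$.

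By (4) there is a periodic matrix function $\Theta$ with $A\Theta=M-m$. Let

$$
w(x)=u(\varepsilon H(x))+\varepsilon^2\,\Theta(x):\nabla^2u(\varepsilon x).
$$

The functions $\chi$, $\Theta$ and all derivatives of $u$ are bounded, so the errors below are uniform in $x$. First, $w(x)=u(\varepsilon x)+O(\varepsilon)$. Next, Taylor's formula gives

$$
\begin{aligned}
Aw(x)&=\varepsilon\,AH(x)\cdot\nabla u(\varepsilon H(x))+\varepsilon^2(m+A\Theta)(x):\nabla^2u(\varepsilon x)+O(\varepsilon^3)\\
&=\varepsilon^2M:\nabla^2u(\varepsilon x)+O(\varepsilon^3).
\end{aligned}
$$

Thus $N(w-v)=O(\varepsilon)$, and so $v(x)=u(\varepsilon x)+O(\varepsilon)$.

Changing $\omega_0$ only translates $\beta,\rho,\chi,m,\Theta$, which affects neither $D$ nor the error bounds. Since $u$ is Lipschitz, Theorem 1 follows. ∎

**A formula linear in $\chi$.** We shall use the following form of (4), which also appears in [C]:

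$$
D=1+\langle\rho\Psi\rangle,\qquad\Psi=(1+\beta)\chi^+-(1-\beta)\chi^-. \tag{5}
$$

Indeed, $AH_1=0$ gives $2m_{11}=A(H_1^2)$. Also $A(x_1^2)=2+4\beta x_1$ and $A(x_1\chi)=-2\beta x_1+\Psi$. Hence $m_{11}=1+\Psi+\frac12A(\chi^2)$, and averaging against $\rho$ gives (5).

## 3. Periods two and four: Theorem 2(b), (c)

We must show that $D\le1$. Write $g_n=g(n,\cdot)$ for the $n$-th layer of $g$. Layers are functions on the transverse torus $\prod_{i\ge2}\mathbb Z/L_i\mathbb Z$. Give these the normalized inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$.

Let $K$ be minus the transverse Laplacian, which is symmetric and nonnegative. Put $G=(K+4)^{-1}$, so that $0<G\le\frac14$. In layers,

$$
\begin{aligned}
(Ag)_n&=-(K+2)g_n+(1+\beta_n)g_{n+1}+(1-\beta_n)g_{n-1},\\
(A^*g)_n&=-(K+2)g_n+(1+\beta_{n-1})g_{n-1}+(1-\beta_{n+1})g_{n+1}.
\end{aligned} \tag{6}
$$

A field satisfying (3) with $L_1=2$ also satisfies it with $L_1=4$, with the same $\rho$ and $\chi$. So we may assume that $\beta$ has layers $(a,c,-c,-a)$, where $|a|,|c|<1$.

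**The identity.** Put $S=a+c$ and $V=c-a$. Since $|V|<2$, the operators $K+2\pm V$ are positive definite. Define $U,W,Z$ by

$$
(K+2+V)U=S,\qquad(K+2-V)W=S,\qquad Z=G(V-SU). \tag{7}
$$

We claim that

$$
\rho=(1-W,\ 1+W,\ 1+W,\ 1-W),\qquad\chi=(U-Z,\ U+Z,\ -U-Z,\ -U+Z).
$$

These functions have the correct means and parities, so it suffices to check their equations on layers 0 and 1. By (6),

$$
\begin{aligned}
(A^*\rho)_0&=-(A^*\rho)_1=(K+2-V)W-S=0,\\
(A\chi)_1+(A\chi)_0&=-2(K+2+V)U=-2(c+a),\\
(A\chi)_1-(A\chi)_0&=-2(K+4)Z-2SU=-2(c-a).
\end{aligned}
$$

This proves the claim. The function $\Psi$ is even, with $\Psi_0=2(U+aZ)$ and $\Psi_1=-2(U+cZ)$. So (5) gives

$$
D-1=(1-W,\,U+aZ)-(1+W,\,U+cZ),
$$

that is,

$$
1-D=2(U,W)+\big(V+SW,\ G(V-SU)\big). \tag{8}
$$

**The estimate.** Write $U=P+Q$ and $W=P-Q$. Each term of (8) is a difference of squares:

$$
1-D=\big(V-SQ,\ G(V-SQ)\big)+2\|P\|^2-2\|Q\|^2-\big(SP,\,G(SP)\big). \tag{9}
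$$

The first term is nonnegative. Subtracting the first two equations in (7) gives $(K+2)Q=-VP$, so $\|Q\|\le\frac12\|VP\|$. Since $V^2+S^2=2(a^2+c^2)$,

$$
2\|Q\|^2+\big(SP,\,G(SP)\big)\le\tfrac12\|VP\|^2+\tfrac14\|SP\|^2\le\|aP\|^2+\|cP\|^2\le2\|P\|^2 .
$$

Hence $D\le1$.

If $D=1$, the last inequality forces $P=0$. Then $Q=0$, so $U=0$ and $S=0$. The first term of (9) now forces $V=0$, so $\beta=0$. ∎

**Comparison with [C].** Up to a constant factor, $U$ and $W$ are Conlon's functions $w_\pm$, and (8) is equivalent to the quartic expansion in the proof of his Lemma 3.4. He sets aside the term $(V,GV)$, and must then control the cross term $2(GV,SQ)$ by pointwise information about the kernel of $G$. In (9) both terms belong to one square, so that information is not needed.

## 4. Theorem 2(a), (d)

**Proof of (a).** For $d=1$, the equation $A^*\rho=0$ says that $(1+\beta_n)\rho_n-(1-\beta_{n+1})\rho_{n+1}$ is independent of $n$. Its mean is $2\langle\rho\beta\rangle=0$. So we can define

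$$
\gamma_n=(1+\beta_n)\rho_n=(1-\beta_{n+1})\rho_{n+1}>0,\qquad\text{with }\langle\gamma\rangle=1 .
$$

The increments $k_n=H(n+1)-H(n)$ have mean 1. The equation $\rho\,AH=0$ says that $\gamma k$ is a constant $J$. By (4), $D=\langle\gamma k^2\rangle=J$. Hence $1=\langle k\rangle=D\langle1/\gamma\rangle$, and Jensen's inequality gives

$$
D=\langle1/\gamma\rangle^{-1}\le\langle\gamma\rangle=1 .
$$

Equality forces $\gamma\equiv1$. Then $(1+\beta)\rho=(1-\beta)\rho$, so $\beta=0$. ∎

**Proof of (d).** Whenever the chain is irreducible, the operator $Bg=Ag+\langle g\rangle$ is invertible on $\mathbb T$. Indeed, pairing $Bg=0$ with $\rho$ gives $\langle g\rangle=0$, so $Ag=0$ and $g=0$. Thus $\chi=-2B^{-1}\beta$ and $\rho=(B^*)^{-1}1$ depend smoothly on $\beta$.

Take $\beta=tg$, where

$$
g(x)=\sin\big(\theta(x_1+\tfrac12)\big)\cos(\kappa x_2),\qquad\theta=\frac{2\pi}{L_1},\qquad\kappa=\frac{2\pi\lfloor L_2/2\rfloor}{L_2}.
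$$

The function $g$ is nonzero and satisfies (3). With $\mu=4-2\cos\theta-2\cos\kappa>0$, we have

$$
\Delta g=-\mu g,\qquad g^++g^-=2g\cos\theta,\qquad\langle(\delta g)^2\rangle=4\sin^2\theta\,\langle g^2\rangle .
$$

Differentiating the equations for $\chi$ and $\rho$ at $t=0$ gives

$$
\chi=\frac{2t}{\mu}\,g+O(t^2),\qquad\rho=1-\frac t\mu\,\delta g+O(t^2).
$$

Since $\langle\delta\chi\rangle=0$, formula (5) yields

$$
\begin{aligned}
D-1&=\langle(\rho-1)\,\delta\chi\rangle+\langle\rho\beta(\chi^++\chi^-)\rangle\\
&=t^2\langle g^2\rangle\Big(\frac{4\cos\theta}{\mu}-\frac{8\sin^2\theta}{\mu^2}\Big)+O(t^3)\\
&=\frac{8t^2\langle g^2\rangle}{\mu^2}\big[(2-\cos\kappa)\cos\theta-1\big]+O(t^3).
\end{aligned}
$$

For $L_1\ge6$ and $L_2\ge2$ we have $\cos\theta\ge\frac12$ and $\cos\kappa<0$. The bracket is therefore positive, and $D>1$ for all small $t\ne0$. ∎

This completes the proofs of Theorems 1 and 2.

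## 5. Two complements

### 5.1 The exact range of the inequality

**Theorem 3.** *Fix $d$ and $L_1$. The bound $q(b)\le1/2d$ holds for all transverse periods and all $b$ satisfying (3) if and only if $d=1$ or $L_1\le4$.*

*Proof.* By Theorem 2, only $L_1=1,3,5$ remain. If $L_1=1$, then $b=0$.

*Period three.* Here $\beta=(a,0,-a)$. Define $U,W$ by $(K+3-a)U=a=(K+3+a)W$. Substitution in (6) shows that

$$
\chi=(2U,\,0,\,-2U),\qquad\rho=(1-W,\,1+2W,\,1-W).
$$

Then $\Psi_0=\Psi_2=2(1-a)U$ and $\Psi_1=-4U$. By (5),

$$
\tfrac34(1-D)=\big(U,\,a(1-W)+3W\big)=\big(U,(K+6)W\big).
$$

Write $U=P+Q$ and $W=P-Q$ again, so that $(K+3)Q=aP$. Since $K+6\le(K+3)^2$,

$$
\tfrac34(1-D)=\big(P,(K+6)P\big)-\big(Q,(K+6)Q\big)\ge6\|P\|^2-\|aP\|^2\ge0 .
$$

*Period five, $d\ge2$.* Take $L_2=2$ and $L_j=1$ for $j>2$. Let $\beta$ have layers $t(-1)^{x_2}(-1,-1,0,1,1)$. At $t=1$ some rates vanish, but the chain on $\mathbb T$ is still irreducible. By the smooth dependence noted in Section 4, it suffices to show that (4) exceeds 1 at $t=1$.

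The table lists values at $x_1=0,\dots,4$. Extend $h$ by $h(x+5e_1)=h(x)+7$.

| | $\beta$ | $\nu$ | $h$ |
|---|---|---|---|
| $x_2=0$ | $-1,-1,0,1,1$ | $4,2,2,2,4$ | $-3,-2,0,2,3$ |
| $x_2=1$ | $1,1,0,-1,-1$ | $2,3,4,3,2$ | $-2,-1,0,1,2$ |

The chain moves horizontally at rates $1\pm\beta$ and changes row at rate 2. Substitution gives $A^*\nu=0$ and $Ah=0$. So $\rho$ is proportional to $\nu$, whose total mass is 28, and $H_1=\frac57h+\text{const}$.

The quantity $\frac12\sum_er(x,e)(h(x+e)-h(x))^2$ equals 4 at $(2,0)$, equals 1 at $(2,1)$, and equals 2 elsewhere. Therefore

$$
D=\frac{25}{49}\cdot\frac{2\cdot4+4\cdot1+22\cdot2}{28}=\frac{50}{49}>1 .\qquad∎
$$

### 5.2 Conlon's representation formula

The following is [C, (1.7)], with its normalization made explicit. Its proof is the subject of Section 4 of [C].

**Proposition 4.** *Assume (3), and let $\bar\rho$ be the invariant density for the drift $-\beta$. Then*

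$$
D=4\Big((1-\beta_0)\rho_0,\ G\big[(1+\beta_0)\bar\rho_0\big]\Big).
$$

*Proof.* Let $h=H_1+\frac12$, which is odd and satisfies $Ah=0$. For transversally periodic $g$, put

$$
J_n(g)=\big((1+\beta_n)\rho_n,\,g_{n+1}\big)-\big((1-\beta_{n+1})\rho_{n+1},\,g_n\big).
$$

By (6) and $A^*\rho=0$, we have $J_n(g)-J_{n-1}(g)=(\rho_n,(Ag)_n)$. So $J_n(1)$ and $J_n(h)$ are independent of $n$. Averaging over a period gives $J_n(1)=2\langle\rho\beta\rangle=0$. Hence

$$
J_n(h)=\big((1+\beta_n)\rho_n,1\big)+J_n(\chi),
$$

and the average of the right side is $D$ by (5). Taking $n=-1$ and using the parities gives

$$
D=2\big((1-\beta_0)\rho_0,\,h_0\big). \tag{10}
$$

Applying $\delta$ to $Ah=0$ gives $\Delta(\delta h)+\delta(\beta\,\delta h)=0$. This is the equation for $\bar\rho$. As $\delta h$ is periodic with mean 2, we get $\delta h=2\bar\rho$. Finally, $(Ah)_0=0$ and $h_{-1}=-h_0$ give

$$
(K+4)h_0=(1+\beta_0)(h_1-h_{-1})=2(1+\beta_0)\bar\rho_0 .
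$$

Substituting this in (10) proves the formula. ∎
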